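\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,mathptmx}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title[The invariant set of the box-ball system]{The invariant set of the box-ball system\\via a convexity inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Croydon, Kato, Sasada and Tsujimoto determined the two-sided configurations from which the box-ball system can be run reversibly for all time. We give a short, self-contained proof of their theorem. The difficult direction is reduced to one inequality: if we follow a fall of the path encoding under Pitman's transformation, then the heights at which it ends form a convex sequence. This yields both the critical and the sub-critical boundary conditions, and applies to continuous paths as well. We also give a short proof that every invariant measure has constant density and matching boundary conditions.
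\end{abstract}

\maketitle

\section{Introduction}

The box-ball system (BBS) of Takahashi and Satsuma \cite{TS} acts on configurations $\eta\in\{0,1\}^\Z$, where $\eta_n=1$ means that box $n$ holds a ball. A carrier sweeps from left to right, collecting each ball it meets and, when loaded, leaving one ball in each empty box. With finitely many balls, the sweep can be repeated indefinitely, and is undone by a sweep from right to left. With infinitely many, either property can fail. The first main theorem of Croydon, Kato, Sasada and Tsujimoto \cite[Theorem 1.1]{CKST} says exactly when both hold, and the purpose of this article is to give it a simpler proof.

We begin with the framework of \cite{CKST}. Encode $\eta$ by the path $S$ with $S_0=0$ and $S_n-S_{n-1}=1-2\eta_n$, and let $\cS^0$ be the set of all such paths. Write
\[M_n:=\sup_{m\le n}S_m,\qquad I_n:=\inf_{m\ge n}S_m,\qquad W_n:=M_n-S_n,\]
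and also $M_\infty:=\sup_nS_n$, $I_{-\infty}:=\inf_nS_n$. The process $W$ is the load of the carrier. The two sweeps are given by Pitman's transformation \cite{Pitman} and its mirror image:
\[TS:=2M-S-2M_0\quad(\text{if }M_0<\infty),\qquad T^{-1}S:=2I-S-2I_0\quad(\text{if }I_0>-\infty).\]
The \emph{reversible set} $\cS^{rev}$ consists of those $S\in\cS^0$ for which $T^{-1}TS$ and $TT^{-1}S$ are both defined and equal to $S$. The \emph{invariant set} $\cS^{inv}$ consists of those $S$ for which $T^kS$ is defined and lies in $\cS^{rev}$ for every $k\in\Z$.

To describe the possible behaviour at infinity, we introduce the largest fall of a path,
\begin{equation}\label{Ddef}
D(S):=\sup_{m\le n}\,(S_m-S_n)=\sup_n\,(M_n-I_n)=\sup_n W_n.
\end{equation}
For $F:\Z\to\R$ strictly increasing and $K\in\mathbb{N}=\{1,2,\dots\}$, set
\begin{align*}
\cS_F^\pm&:=\Big\{S\in\cS^0:\ \lim_{n\to\pm\infty}S_n/F(n)=1\Big\},\\
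\cS_K^\pm&:=\Big\{S\in\cS^0:\ \limsup_{n\to\pm\infty}S_n-\liminf_{n\to\pm\infty}S_n=D(S)=K\Big\},
\end{align*}
where in the second line the upper and lower limits are required to be finite. Let $\cS^\pm_{sub-critical}:=\bigcup_F\cS_F^\pm$ and $\cS^\pm_{critical}:=\bigcup_K\cS_K^\pm$. By \eqref{Ddef}, the latter agrees with both descriptions of the critical sets in \cite{CKST}. A nearest-neighbour path cannot converge, and so on $\cS_F^\pm$ both $F(n)$ and $S_n$ tend to $\pm\infty$ as $n\to\pm\infty$.

The following statement is \cite[Theorem 1.1]{CKST}, together with its refinement \cite[Theorem 2.19]{CKST}.

\begin{thm}\label{main}
(a) The reversible set is
\[\cS^{rev}=\Big\{S\in\cS^0:\ M_0<\infty,\ I_0>-\infty,\ \limsup_{n\to\infty}S_n=M_\infty,\ \liminf_{n\to-\infty}S_n=I_{-\infty}\Big\}.\]
(b) The invariant set is
\[\cS^{inv}=\big(\cS^-_{sub-critical}\cup\cS^-_{critical}\big)\cap\big(\cS^+_{sub-critical}\cup\cS^+_{critical}\big).\]
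Moreover, if each of $\alpha$ and $\beta$ is a function $F$ or an integer $K$ as above, then $T$ and $T^{-1}$ map $\cS^-_\alpha\cap\cS^+_\beta$ into itself.
\end{thm}

The difficulty is to show that every path in $\cS^{inv}$ satisfies the boundary conditions in (b). In \cite{CKST}, this takes two separate arguments by contradiction. The sub-critical one iterates $T^{-1}$, and follows $\limsup M_n/I_n$ through a non-linear recursion \cite[Lemmas 2.24 and 2.27]{CKST}. The critical one iterates $T$, and builds a sequence of sites along which $W_n-(M_\infty-M_n)$ increases \cite[Lemma 2.25]{CKST}.

Here both are replaced by Lemma \ref{convex}. The transformation $2M-S$ turns a fall of $S$ into a fall that is at least as deep and lies above the old one. After $k$ steps, a fall of depth $d$ has therefore been lifted by at least $kd$. If $S$ is bounded on the right, with limiting oscillation $K$, then there is only room to lift it by $kK+O(1)$, and so $d\le K$. If $S$ is unbounded on the left, then a fall that starts far enough to the left is still below height zero after $k$ steps, and so $d$ is at most a fraction $1/k$ of its distance from zero. These are the two boundary conditions.

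\begin{rem}
Several ingredients are not new. Lemma \ref{pitman} is a two-sided form of the classical fact, going back to \cite{Pitman}, that the future minimum of $2M-S$ recovers $M$. It is used here in place of the correspondence between paths and carriers from which \cite{CKST} derives part (a). A direct proof of the sufficiency in (a), by a case analysis, was given by Kondo \cite[Section 2.2]{Kondo}. As in \cite{CST}, we drop the normalising constant $2M_0$. Lemma \ref{suff} is a shortened form of \cite[Lemmas 2.22 and 2.23]{CKST}. One-step estimates on reflected falls appear in both of the arguments of \cite{CKST} described above, and express the persistence of solitons (see \cite{TS,FNRW}). The contribution here is the convex sequence, and the deduction of both boundary conditions from it. The later articles \cite{CS,CST} treat more general models, but only for subclasses of configurations, and we know of no other proof of part (b).
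\end{rem}

Two general results on random configurations, \cite[Theorems 1.7 and 1.2]{CKST}, then follow quickly. We write $T\eta$ for the configuration encoded by $TS$, and set $\overleftarrow{\eta}_n:=\eta_{1-n}$ and $\bar W_n:=W_{-n}$.

\begin{thm}\label{random}
Let $\eta$ be a random configuration with $S\in\cS^{rev}$ almost surely.\\
(a) Any two of the conditions $\overleftarrow{\eta}\eqd\eta$, $\bar W\eqd W$, $T\eta\eqd\eta$ imply the remaining one. If $T\eta\eqd\eta$, then $S\in\cS^{inv}$ almost surely.\\
(b) Suppose $T\eta\eqd\eta$. Almost surely, $S$ is then either sub-critical at both ends or critical at both ends. Furthermore, $\Prob(\eta_n=1)$ is a constant $\rho\in[0,\frac12]$ not depending on $n$, and $\rho=\frac12$ if and only if $S$ is almost surely critical at both ends.
\end{thm}

Section \ref{pathsec} contains the whole proof of Theorem \ref{main}, and uses no outside results. Theorem \ref{random} is proved in Section \ref{randomsec}, and Section \ref{contsec} extends Theorem \ref{main} to continuous paths. We do not revisit the results of \cite{CKST} on particular invariant measures, currents, ergodicity or tagged particles. Statement numbers for \cite{CKST} refer to its 2018 arXiv version.

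\section{Path encodings of the BBS}\label{pathsec}

In this section, paths need not vanish at the origin, and we work with
\[PS:=2M-S,\qquad QS:=2I-S,\qquad (RS)_n:=-S_{-n}.\]
The maps $P$ and $Q$ commute with the addition of constants, and $TS$ and $T^{-1}S$ are the vertical translates of $PS$ and $QS$ that vanish at $0$. None of the conditions in Theorem \ref{main} is affected by a vertical translation, so we keep the notation $\cS_F^\pm$, $\cS_K^\pm$ for translated paths. The involution $R$ satisfies $Q=RPR$, and hence preserves $\cS^{rev}$ and $\cS^{inv}$. It exchanges $\cS_K^\pm$ with $\cS_K^\mp$, and $\cS_F^\pm$ with $\cS_{RF}^\mp$.

\subsection{Inverse of Pitman's transformation}

We write $I^{PS}$ for the future minimum of $PS$.

\begin{lem}\label{pitman}
If $M_0<\infty$, then $QPS$ is defined, and the following are equivalent:
\begin{enumerate}
\item[(i)] $QPS-S$ is constant;
\item[(ii)] $I^{PS}=M$ and $QPS=S$;
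\item[(iii)] $\limsup_{n\to\infty}S_n=M_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w_n:=\inf_{m\ge n}W_m$. The non-decreasing function $M$ is constant from $n$ up to and including the first zero of $W$ in $[n,\infty)$, or on all of $[n,\infty)$ if there is no such zero. Since $PS=M+W$, in both cases $I^{PS}_n=M_n+w_n$. Hence
\[QPS=S+2w.\]
As $0\le W_m\le M_0-S_m$ for $m\le0$, we have $\inf_nw_n=0$. Thus (i) and (ii) both say that $w\equiv0$, that is, $\liminf_{n\to\infty}W_n=0$. If $M_\infty<\infty$, this lower limit equals $M_\infty-\limsup_{n\to\infty}S_n$. If $M_\infty=\infty$, then $S$ attains new maxima arbitrarily far to the right, so the lower limit is zero and (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
For $S\in\cS^0$ with $M_0<\infty$, the identity $T^{-1}TS=S$ is condition (i), and so is equivalent to (iii). Applying this to $RS$ gives the conditions for $TT^{-1}S=S$.
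\end{proof}

\subsection{Invariant set}

For $S\in\cS^{inv}$, let $S^k:=P^kS$ and $S^{-k}:=Q^kS$ for $k\ge0$. Denote the past maximum and future minimum of $S^k$ by $M^k$ and $I^k$. Each $S^k$ is a translate of $T^kS\in\cS^{rev}$, and so Lemma \ref{pitman} and its mirror image give
\begin{equation}\label{orbit}
S^{k+1}=2M^k-S^k,\qquad I^{k+1}=M^k,\qquad\forall k\in\Z.
\end{equation}
Part (b) rests on three lemmas. The first lists the possible limits along an orbit, the second is the key inequality, and the third gives the easier inclusion.

\begin{lem}\label{limits}
Let $S\in\cS^{inv}$ and $\ell_k:=\lim_{n\to\infty}I^k_n=\liminf_{n\to\infty}S^k_n$. Either $\ell_k=\infty$ for all $k\in\Z$, or $S$ is bounded as $n\to\infty$ and
\[\ell_k=\ell_0+kK\quad\forall k\in\Z,\qquad\text{where }K:=\limsup_{n\to\infty}S_n-\liminf_{n\to\infty}S_n.\]
\end{lem}

\begin{lem}\label{convex}
Let $S\in\cS^{inv}$ and $n\in\Z$. Starting from $n_0:=n$, define
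\[a_k:=I^k_{n_k},\qquad n_{k+1}:=\min\{m\ge n_k:\ S^k_m=a_k\}.\]
The sequence $(a_k)_{k\ge0}$ is then convex, and
\begin{equation}\label{key}
a_k\ge I_n+k\,(M_n-I_n),\qquad\forall k\ge0.
\end{equation}
\end{lem}

\begin{lem}\label{suff}
If $S\in\cS^-_\alpha\cap\cS^+_\beta$, then $M_0<\infty$, $\limsup_{n\to\infty}S_n=M_\infty$, and $PS\in\cS^-_\alpha\cap\cS^+_\beta$.
\end{lem}

We first deduce the theorem, and then prove the lemmas.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Apply Lemma \ref{suff} to $S$ and to $RS$. By part (a), this shows that $\cS^-_\alpha\cap\cS^+_\beta$ is contained in $\cS^{rev}$ and is mapped into itself by $T$ and $T^{-1}$. It is therefore contained in $\cS^{inv}$.

Conversely, let $S\in\cS^{inv}$. We prove the following two claims. Applied to $S$ and to $RS$, they cover both kinds of behaviour at both ends.

\smallskip
\emph{If $S$ is bounded as $n\to\infty$, then $S\in\cS^+_{critical}$.} By \eqref{key} and Lemma \ref{limits},
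\[I_n+k\,(M_n-I_n)\le a_k\le\ell_k=\ell_0+kK.\]
Dividing by $k$ and letting $k\to\infty$ gives $M_n-I_n\le K$ for every $n$, that is, $D(S)\le K$. The opposite inequality is immediate from \eqref{Ddef}, and $K\in\mathbb{N}$ because $S$ is integer-valued and does not converge.

\smallskip
\emph{If $S$ is unbounded as $n\to-\infty$, then $S\in\cS^-_{sub-critical}$.} Since $(RS)^{-k}=R(S^k)$, Lemma \ref{limits} applied to $RS$ shows that every $S^k$, and hence every $I^k$, tends to $-\infty$ at $-\infty$. Now let the starting point $n=n_0$ in Lemma \ref{convex} tend to $-\infty$. If $n_k\to-\infty$, then $I^k_{n_{k+1}}=a_k=I^k_{n_k}\to-\infty$. As $I^k$ is finite and non-decreasing, this forces $n_{k+1}\to-\infty$. By induction, $a_k\to-\infty$ for each fixed $k$. In particular, $a_k\le0$ for all sufficiently negative $n$, and for such $n$, \eqref{key} gives
\[0\le k\,(S_n-I_n)\le k\,(M_n-I_n)\le|I_n|.\]
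Since $k$ is arbitrary, $S_n/I_n\to1$ as $n\to-\infty$. So $S\in\cS_F^-$ for the strictly increasing function $F(n):=I_n+\arctan n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{limits}]
By part (a) and \eqref{orbit}, $\limsup_{n\to\infty}S^k_n=M^k_\infty=\ell_{k+1}$. Hence $-\infty<\ell_k\le\ell_{k+1}$. If $\ell_{k+1}<\infty$, then taking upper limits in $S^{k+1}=2M^k-S^k$ yields $\ell_{k+2}=2\ell_{k+1}-\ell_k<\infty$. So if one term is finite, then all are, and they form an arithmetic progression with difference $\ell_1-\ell_0=K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{convex}]
The site $n_{k+1}$ exists because $S^k$ is integer-valued and $a_k$ is finite. By \eqref{orbit}, $a_{k+1}=M^k_{n_{k+1}}$ for all $k\ge0$. Since $n_{k+2}\ge n_{k+1}$, it follows that
\begin{equation}\label{step}
a_{k+2}=M^{k+1}_{n_{k+2}}\ge S^{k+1}_{n_{k+1}}=2M^k_{n_{k+1}}-S^k_{n_{k+1}}=2a_{k+1}-a_k.
\end{equation}
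This is convexity, and \eqref{key} follows because $a_0=I_n$ and $a_1=M_{n_1}\ge M_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{suff}]
Either condition at $-\infty$ gives $M_0<\infty$. If $\beta=F$, then $\limsup_{n\to\infty}S_n=\infty=M_\infty$. If $\beta=K$, then $S_m\le K+\liminf_{n\to\infty}S_n=\limsup_{n\to\infty}S_n$ for every $m$, and the same equality of $\limsup_{n\to\infty}S_n$ and $M_\infty$ follows. It remains to check that $P$ preserves the condition at each end.

Suppose $S_n/F(n)\to1$ at one end, and let $\varepsilon\in(0,1)$. Near that end, $S$ lies below the increasing function $F+\varepsilon|F|$, and therefore so does $M$. (At $+\infty$, we use here that $M$ is finite and $F$ diverges.) As $M\ge S$, we obtain $M_n/F(n)\to1$, and so $(PS)_n/F(n)\to1$.

Suppose instead that $S\in\cS_K^\pm$. Near the relevant end, $M$ is monotone and bounded, and so converges. Thus $PS=2M-S$ also has finite upper and lower limits there that differ by $K$. In particular, $D(PS)\ge K$. On the other hand, $PS=M+W$, with $M$ non-decreasing and $0\le W\le K$, and so $D(PS)\le K$.
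\end{proof}

\section{Random initial configurations}\label{randomsec}

Part (a) of Theorem \ref{random} is proved by the symmetry argument of \cite{CKST}, expressed through Lemma \ref{pitman}. For part (b), the proof in \cite{CKST} uses ergodic decomposition and an analysis of the zeros of the current. We need only the familiar fact that the BBS turns each pattern $10$ into $01$ (see \cite{YT}).

\begin{proof}[Proof of Theorem \ref{random}]
(a) The path $RS$ encodes $\overleftarrow\eta$. Since $I^{PS}=M$, the carrier of $RTS$ at $n$ is $(PS-I^{PS})_{-n}=W_{-n}$. A path in $\cS^0$ is determined by its carrier, because $\eta_n=1$ exactly when $W_n>W_{n-1}$. Hence $\bar W\eqd W$ is equivalent to $RTS\eqd S$, that is, to $TS\eqd RS$. The three conditions are thus the three pairwise equalities between the laws of $S$, $RS$ and $TS$, and any two imply the third. If $TS\eqd S$, then also $T^{-1}S\eqd T^{-1}TS=S$. By induction, every $T^kS$ is almost surely defined and in $\cS^{rev}$.

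(b) From $W=M-S$ and $PS=M+W$, we see that exactly one of three things happens at each step. Either $W$ goes up, and $(\eta_n,(T\eta)_n)=(1,0)$; or $W$ goes down, and this pair is $(0,1)$; or $W$ stays at zero, and the pair is $(0,0)$. Only in the last case does $M$ increase. Consequently,
\[(\eta_n,\eta_{n+1})=(1,0)\iff W_{n-1}<W_n>W_{n+1}\iff((T\eta)_n,(T\eta)_{n+1})=(0,1).\]
By invariance, the patterns $10$ and $01$ are equally likely in $\eta$ at the sites $n,n+1$. The difference of their probabilities is $\Prob(\eta_n=1)-\Prob(\eta_{n+1}=1)$, so the density is a constant $\rho$. The same trichotomy gives
\begin{equation}\label{records}
\Prob(M_n>M_{n-1})=1-2\rho,\qquad\forall n\in\Z,
\end{equation}
and hence $\rho\le\frac12$.

If $\rho=\frac12$, then $M$ is almost surely constant. This excludes sub-critical behaviour, so by Theorem \ref{main}, $S$ is critical at both ends. Conversely, if $S$ is almost surely critical at a given end, then $M$ is eventually constant there, and letting $n$ tend to that end in \eqref{records} gives $\rho=\frac12$.

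Finally, let $E$ be either of the events $\{S\in\cS^\pm_{critical}\}$, and suppose $\Prob(E)>0$. By Theorem \ref{main}, $E$ is invariant under $T$, and therefore so is the law of $\eta$ conditional on $E$. Applying the previous paragraph to this law shows that, almost surely on $E$, the path is critical at both ends.
\end{proof}

\section{BBS on $\R$}\label{contsec}

The definitions in the introduction also make sense for continuous paths $S:\R\to\R$ with $S_0=0$. In this setting, we allow any real $K\ge0$, and require the strictly increasing function $F:\R\to\R$ to diverge at the end in question. The next result is \cite[Theorems 5.4 and 5.6]{CKST}, the second of which is stated there with the details of its proof omitted.

\begin{thm}
With these conventions, Theorem \ref{main} holds for continuous paths.
\end{thm}

\begin{proof}
The proof of Lemma \ref{pitman} still applies, because the zero set of $W$ is closed and $M$ is constant on any interval in whose interior $W>0$. Lemmas \ref{limits} and \ref{suff} need no change.

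In Lemma \ref{convex}, the infimum $a_k$ might not be attained. By continuity, we then have $a_k=\ell_k<\infty$. In this case, set $n_j:=\infty$ for all $j>k$, with $I^j_\infty:=\ell_j$ and $M^j_\infty=\ell_{j+1}$. The identities $a_{j+1}=M^j_{n_{j+1}}$ and $I^j_{n_{j+1}}=a_j$ remain true for all $j\ge0$. If $n_{j+1}<\infty$, then \eqref{step} holds at index $j$ as before. If $n_{j+1}=\infty$, then $(a_j,a_{j+1},a_{j+2})=(\ell_j,\ell_{j+1},\ell_{j+2})$, which is an arithmetic progression by Lemma \ref{limits}. So $(a_j)$ is again convex, \eqref{key} holds, and the theorem follows as in Section \ref{pathsec}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CKST}
D.~A. Croydon, T.~Kato, M.~Sasada and S.~Tsujimoto, \emph{Dynamics of the box-ball system with random initial conditions via Pitman's transformation}, Mem. Amer. Math. Soc. \textbf{283} (2023), no.~1398; arXiv:1806.02147.

\bibitem{CS}
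D.~A. Croydon and M.~Sasada, \emph{Duality between box-ball systems of finite box and/or carrier capacity}, arXiv:1905.00189.

\bibitem{CST}
D.~A. Croydon, M.~Sasada and S.~Tsujimoto, \emph{Bi-infinite solutions for KdV- and Toda-type discrete integrable systems based on path encodings}, arXiv:2011.00690.

\bibitem{FNRW}
P.~A. Ferrari, C.~Nguyen, L.~T. Rolla and M.~Wang, \emph{Soliton decomposition of the box-ball system}, Forum Math. Sigma \textbf{9} (2021), e60.

\bibitem{Kondo}
K.~Kondo, \emph{Dynamics of the multicolor box-ball system with random initial conditions via Pitman's transformation}, arXiv:2003.12974.

\bibitem{Pitman}
J.~W. Pitman, \emph{One-dimensional Brownian motion and the three-dimensional Bessel process}, Adv. in Appl. Probab. \textbf{7} (1975), 511--526.

\bibitem{TS}
D.~Takahashi and J.~Satsuma, \emph{A soliton cellular automaton}, J. Phys. Soc. Japan \textbf{59} (1990), 3514--3519.

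\bibitem{YT}
F.~Yura and T.~Tokihiro, \emph{On a periodic soliton cellular automaton}, J. Phys. A \textbf{35} (2002), 3787--3801.

\end{thebibliography}

\end{document}
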